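\documentclass[oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\Diam}{\operatorname{Diam}}

\begin{document}

\title{A short proof of the dimension formulas for $k$-automatic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Block Gorman and Schulz expressed the Hausdorff and box-counting dimensions of a
subset of $[0,1]^d$ described by a B\"uchi automaton through the entropies of
the automaton's cycle languages. We give an elementary proof of their theorem,
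for arbitrary trim nondeterministic automata, from two short lemmas. It uses no
matrices, determinization, compactness, or graph-directed constructions. The
formula for closed sets, on which the earlier arguments depend, is obtained as
a corollary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Results}

This paper gives a direct proof of the main theorem of Block Gorman and Schulz
\cite{BGS}. Fix integers $k\ge2$ and $d\ge1$. A B\"uchi automaton $\calA$ that
reads $d$-tuples of base-$k$ digits determines a set
$V_k(\calA)\subseteq[0,1]^d$, consisting of the points with at least one
accepted expansion. We write $d_H$ and $d_B$ for Hausdorff and box-counting
dimension and $h$ for entropy. All definitions are collected in
Section~\ref{prelim}.

We keep the lettering of \cite{BGS}. The first statement concerns closed
automata, those that are trim and have only accept states.

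\begin{thmA}
Suppose that $\calA$ is closed, that $P$ is the language it recognizes as a
finite automaton, and that $X=V_k(\calA)$. Then $d_H(X)=d_B(X)=h(P)/\log k$.
\end{thmA}

The main theorem allows any set of accept states. It is phrased in terms of the
\emph{cycle language} $C_q$ of a state $q$, the set of labels of paths from $q$
to $q$.

\begin{thmB}
Suppose that $\calA$ is a trim B\"uchi automaton with states $Q$ and accept
states $F$, and that $X=V_k(\calA)$. Then $d_B(X)$ exists, and:
\begin{enumerate}[(i)]
\item $d_H(X)=\frac1{\log k}\max_{q\in F}h(C_q)$;
\item $d_B(X)=\frac1{\log k}\max_{q\in Q}h(C_q)$.
\end{enumerate}
\end{thmB}

Two observations carry the proof. First, the words of $C_q$ of one fixed length
can be concatenated freely, so they can serve as the digits of a real number.
Both lower bounds thereby reduce to the fact that $[0,1)$ has length $1$
(Section~\ref{entropy}). Second, every path splits into at most $2|Q|$ pieces,
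each a cycle or a single transition. This bounds the number of boxes needed to
cover $X$ (Section~\ref{cycles}). The remaining inequality, the upper bound in
(i), amounts to the vanishing of the tails of a convergent series. Theorem~A is
deduced in Section~\ref{closed}.

\subsection{Background}

The proof in \cite{BGS} begins with Theorem~A, which it obtains from the
Mauldin--Williams theory of graph-directed constructions \cite{MW88} after
determinizing and recoding the automaton. To reach Theorem~B it also needs a
limit theorem for prefix counts, proved with eigenvalue expansions and
simultaneous approximation, a closure lemma based on K\H{o}nig's lemma, and an
approximation from within by closed sets, built by inserting detours into runs.
None of these steps is needed here. We do retain the decomposition of the
accepted language used in \cite[Lemma~5.2]{BGS}, which goes back to B\"uchi
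\cite{B62}, and the idea of passing to $\overline X$ for part (ii).

The closest earlier work is that of Staiger \cite{S89,S93}. He showed that, in
the space of infinite words, the Hausdorff dimension of $W^\omega$ is the
normalized entropy of $W^*$. This yields the symbolic version of part (i), and
Lemma~\ref{monoid} below is his formula in Euclidean form. The derivation of it
known to us approximates $W^*$ by finitely generated submonoids \cite{S88} and
applies the equality of dimension and entropy for closed regular
$\omega$-languages. We prove it from the definition of Hausdorff measure
instead. For related results on sets of reals see \cite{MS94}, and for weighted
sums over languages as a tool for computing dimension see \cite{Fe95}.

The individual devices we use are classical. The lower bound is the mass
distribution argument for a missing-digit set \cite[Chapter~4]{F03}.
Restricting to words of one length is a familiar way to find such a subset; for
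example, Bell and Block Gorman \cite{BBG} use two words of equal length,
together with Theorem~A, to show that a dimension is positive. The Hausdorff
upper bound is the Hausdorff--Cantelli argument, and Lemma~\ref{lastexit} is
the last-exit decomposition of a walk. Our contribution is only to show that
these suffice for all of Theorem~B, with no prior treatment of closed sets.

\section{Preliminaries}\label{prelim}

\subsection{Words and $k$-representations}

Let $\Sigma=\{0,\dots,k-1\}^d$, and let $\Sigma^*$ and $\Sigma^\omega$ be the
sets of finite and infinite words over $\Sigma$. For $W\subseteq\Sigma^*$, we
write $|W|_n$ for the number of words of length $n$ in $W$, and $W^\omega$ for
the set of infinite concatenations of nonempty words of $W$.

\begin{defn}
For $\xi=\xi_1\xi_2\cdots\in\Sigma^\omega$ and $w=w_1\cdots w_n\in\Sigma^n$, put
\[
\nu_k(\xi)=\sum_{i\ge1}k^{-i}\xi_i,
\qquad
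I_w=\sum_{i=1}^nk^{-i}w_i+[0,k^{-n}]^d.
\]
\end{defn}

Thus $\nu_k(\xi)\in I_w$ whenever $w$ is a prefix of $\xi$. Distinct words of
length $n$ give distinct cubes of the grid of side $k^{-n}$, and an interval of
length $k^{-n}$ meets at most three closed grid intervals of that length. This
gives the following fact, which is all we need in order to deal with points
that have several expansions.

\begin{fact}\label{grid}
A set of diameter at most $k^{-n}$ meets $I_w$ for at most $3^d$ words
$w\in\Sigma^n$.
\end{fact}

\subsection{Definition of B\"uchi automata}

\begin{defn}
A \emph{B\"uchi automaton} $\calA$ consists of a finite set $Q$ of states, a
set of directed edges between states (\emph{transitions}) labeled by elements
of $\Sigma$, a nonempty set of start states, and a set $F$ of accept states.
Its language $L$ is the set of labels of infinite paths that begin at a start
state and visit $F$ infinitely often. We put $V_k(\calA)=\nu_k(L)$.

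The automaton is \emph{trim} if every state can be reached from a start state
and has a path of positive length to an accept state.
\end{defn}

Let $P_q$ be the set of labels of finite paths from a start state to $q$, and
let $P=\bigcup_{q\in Q}P_q$. Paths may repeat states and may have length zero,
so the cycle language $C_q$ contains the empty word and is closed under
concatenation. If $\calA$ is trim, then every $P_q$ is nonempty. Moreover every
word of $P$ is then a prefix of a word of $L$, since a path can be prolonged to
an accept state again and again.

\subsection{Definition of entropy}

\begin{defn}
For $W\subseteq\Sigma^*$ and $s>0$, put
\[
h(W)=\limsup_{n\to\infty}\frac{\log\max(1,|W|_n)}{n},
\qquad
Z_s(W)=\sum_{w\in W}k^{-s|w|}=\sum_{n\ge0}|W|_n\,k^{-sn}.
\]
\end{defn}

For infinite $W$, the entropy $h(W)$ is the one used in \cite{BGS}. For finite
$W$ it is undefined there and is $0$ here. The convention affects neither
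maximum in Theorem~B, because entropies are nonnegative and a trim automaton
has an accept state $q$ with $C_q$ infinite.

The root test and the expansion of a product of sums give, respectively:

\begin{fact}\label{series}
Let $V,W\subseteq\Sigma^*$ and $s>0$.
\begin{enumerate}[(i)]
\item If $s>h(W)/\log k$, then $Z_s(W)<\infty$.
\item $Z_s(VW)\le Z_s(V)Z_s(W)$.
\end{enumerate}
\end{fact}

\subsection{Definition of the dimensions}

\begin{defn}[\cite{F03}]
Let $Y\subseteq[0,1]^d$. For $s>0$, its \emph{Hausdorff measure} is
\[
\mu_H^s(Y)=\lim_{\epsilon\to0}\ \inf\Big\{\sum_{i}(\Diam U_i)^s:
Y\subseteq\bigcup_{i}U_i,\ \Diam U_i\le\epsilon\Big\},
\]
the covers being countable, and $d_H(Y)=\inf\{s>0:\mu_H^s(Y)=0\}$.

For nonempty $Y$, let $N(Y,\epsilon)$ be the least number of cubes
$\epsilon z+[0,\epsilon]^d$, $z\in\Z^d$, that cover $Y$. The lower and upper
limits of $\log N(Y,\epsilon)/\log(1/\epsilon)$ as $\epsilon\to0$ are denoted
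$d_{\underline B}(Y)$ and $d_{\overline B}(Y)$. When they coincide, their value
is $d_B(Y)$.
\end{defn}

We use only the following basic properties.

\begin{fact}[{\cite[Chapters 2 and 3]{F03}}]\label{dim}
\leavevmode
\begin{enumerate}[(i)]
\item $d_H$ is monotone, and $d_H(\bigcup_iY_i)=\sup_id_H(Y_i)$ for countable
unions.
\item If $Y$ is nonempty and bounded, then
$d_H(\overline Y)\le d_{\underline B}(\overline Y)=d_{\underline B}(Y)$.
\end{enumerate}
\end{fact}

\section{Entropy and Hausdorff dimension}\label{entropy}

Our first lemma involves no automaton.

\begin{lem}\label{monoid}
Let $C\subseteq\Sigma^*$ be closed under concatenation, let $u\in\Sigma^*$, and
let $Y=\nu_k(uC^\omega)$. Then $d_H(Y)=h(C)/\log k$.
\end{lem}

\begin{proof}
$(\le)$ Let $s>h(C)/\log k$. For any $n$, every word of $uC^\omega$ has a
prefix $uw$ with $w\in C$ and $|w|\ge n$. The corresponding cubes $I_{uw}$
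cover $Y$, have diameter at most $\sqrt d\,k^{-n}$, and satisfy
\[
\sum_{w\in C,\ |w|\ge n}(\Diam I_{uw})^s
\le d^{s/2}\sum_{w\in C,\ |w|\ge n}k^{-s|w|}.
\]
The last sum is a tail of the convergent series $Z_s(C)$. Letting $n\to\infty$
gives $\mu_H^s(Y)=0$.

$(\ge)$ Fix $n$ with $m=|C|_n\ge2$, and define $s>0$ by $m=k^{sn}$. By the
definition of $h(C)$, it suffices to show $d_H(Y)\ge s$ for each such $n$. List
the words of $C$ of length $n$ as $c_0,\dots,c_{m-1}$, and define
$g:[0,1)\to Y$ by
\[
g(t)=\nu_k(u\,c_{t_1}c_{t_2}\cdots),
\]
where $0.t_1t_2\ldots$ is the standard base-$m$ expansion of $t$. Put
$r_j=k^{-|u|-nj}$ for $j\ge0$, and let $\lambda$ be Lebesgue outer measure.

Suppose that $\Diam U\le r_j$. If $g(t)\in U$, then $U$ meets the cube of the
word $uc_{t_1}\cdots c_{t_j}$. This word determines $t_1,\dots,t_j$, since the
$c_i$ are distinct and of equal length. By Fact~\ref{grid} there are at most
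$3^d$ possibilities for these $j$ digits, so
\[
\lambda(g^{-1}(U))\le3^dm^{-j}=K\,r_{j+1}^{\,s},
\qquad\text{where } K=3^dk^{s(|u|+n)}.
\]
It follows that $\lambda(g^{-1}(U))\le K(\Diam U)^s$ whenever $\Diam U\le r_0$:
choose $j$ with $r_{j+1}<\Diam U\le r_j$, or let $j\to\infty$ if $\Diam U=0$.
Hence every countable cover $(U_i)$ of $Y$ by sets of diameter at most $r_0$
satisfies
\[
1=\lambda([0,1))\le\sum_i\lambda(g^{-1}(U_i))\le K\sum_i(\Diam U_i)^s.
\]
So $\mu_H^s(Y)\ge1/K$, and $d_H(Y)\ge s$.
\end{proof}

\section{Cycle languages and the two dimensions}\label{cycles}

Our second lemma involves no geometry.

\begin{lem}\label{lastexit}
Let $D=\Sigma\cup\bigcup_{q\in Q}C_q$. Then $P\subseteq D^{2|Q|}$.
\end{lem}

\begin{proof}
Take a finite path, starting at $q$ say, and cut it at its last visit to $q$.
The first part has its label in $C_q$. The rest is either empty or consists of
one transition followed by a path that avoids $q$, and so visits fewer states.
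By induction on $r$, the label of a path that visits $r$ distinct states is a
product of at most $2r$ words of $D$. Since $D$ contains the empty word, the
lemma follows.
\end{proof}

Together the two lemmas give Theorem~B.

\begin{thm}\label{main}
Let $\calA$ be a trim B\"uchi automaton, let $X=V_k(\calA)$, and put
\[
\alpha=\max_{q\in F}\frac{h(C_q)}{\log k},
\qquad
\beta=\max_{q\in Q}\frac{h(C_q)}{\log k}.
\]
Then:
\begin{enumerate}[(i)]
\item $d_H(X)=\alpha$;
\item $d_{\underline B}(X)=d_{\overline B}(X)=\beta$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) A path visits the finite set $F$ infinitely often exactly when it visits
some one $q\in F$ infinitely often. Therefore
\[
X=\bigcup_{q\in F}\ \bigcup_{u\in P_q}\nu_k(uC_q^\omega).
\]
The union is countable and no $P_q$ is empty, so $d_H(X)=\alpha$ by
Lemma~\ref{monoid} and Fact~\ref{dim}(i).

(ii) Choose $q\in Q$ attaining $\beta$, and choose $u\in P_q$. If
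$\xi\in uC_q^\omega$, then every prefix $w$ of $\xi$ lies in $P$, and hence is
a prefix of an accepted word. So $I_w$ contains both $\nu_k(\xi)$ and a point
of $X$. As $w$ may be arbitrarily long, $\nu_k(\xi)\in\overline X$. Now
Lemma~\ref{monoid} and Fact~\ref{dim} give
\[
\beta=d_H(\nu_k(uC_q^\omega))\le d_H(\overline X)\le d_{\underline B}(X).
\]

For the upper bound, let $s>\beta$. Then $Z_s(D)<\infty$ by
Fact~\ref{series}(i). Lemma~\ref{lastexit} and Fact~\ref{series}(ii) give, for
every $n$,
\begin{equation}\label{count}
|P|_n\,k^{-sn}\le Z_s(P)\le Z_s(D)^{2|Q|}=:M<\infty.
\end{equation}
Given $0<\epsilon<1$, choose $n$ with $k^{-n}\le\epsilon<k^{1-n}$. The cubes
$I_w$ with $w\in P\cap\Sigma^n$ cover $X$, and each is covered by $2^d$ cubes
of the grid of side $\epsilon$. Thus
\[
N(X,\epsilon)\le2^dMk^{sn}\le2^dM(k/\epsilon)^s,
\]
so $d_{\overline B}(X)\le s$. Letting $s$ decrease to $\beta$ completes the
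proof.
\end{proof}

Note that only words have been counted, never paths, and that the factorization
in Lemma~\ref{lastexit} need not be unique. This is why nondeterminism requires
no separate treatment. Note also that the lower bound in Lemma~\ref{monoid} is
proved for each length separately, so we never need the limit superior in the
definition of entropy to be a limit.

\section{The closed case}\label{closed}

It remains to deduce Theorem~A. When $\calA$ is closed, $P$ is both the
language that $\calA$ recognizes as a finite automaton and the set of prefixes
of words of $L$.

\begin{cor}
If $\calA$ is trim, $F=Q$, and $X=V_k(\calA)$, then
$d_H(X)=d_B(X)=h(P)/\log k$.
\end{cor}

\begin{proof}
Here $\alpha=\beta$, so both dimensions equal $\beta$ by Theorem~\ref{main}.
Since \eqref{count} holds for every $s>\beta$, we have $h(P)\le\beta\log k$.
Conversely, if $q\in Q$ and $u\in P_q$, then $uC_q\subseteq P$. So
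$|P|_{n+|u|}\ge|C_q|_n$ for all $n$, and $h(P)\ge h(C_q)$.
\end{proof}

\end{document}
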